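\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\sang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
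\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{The Gaussian limit of dice tournaments: optimal rate and threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah and Sawhney proved that the tournament formed by a fixed number of random $n$-sided dice converges to a tournament defined by Gaussian bilinear forms. We prove that for $m$ dice the total variation distance to this limit is of order exactly $\min(1,m^2/n)$, uniformly in $m$ and $n$, in both the \emph{multiset model} and the \emph{balanced sequence model}. The upper bound holds for the whole integer matrix of victory margins, and this matrix is asymptotically indistinguishable from its rounded limit if and only if $m=o(\sqrt n)$.

The proof uses an entropy argument to remove the lattice structure, a band-limited deconvolution to control Hermite coefficients, and an average over sign symmetries of the limit to remove the skewness of the dice.
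\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We work with the two standard models of random dice.

\begin{definition}
An \emph{$n$-sided die} is an element of $[n]^n$ whose entries add up to $n(n+1)/2$. The \emph{balanced sequence model} is the uniform distribution on all dice, and the \emph{multiset model} is the uniform distribution on nondecreasing dice. Put $v=1$ in the first model and $v=2$ in the second.
\end{definition}

\begin{definition}
Let $A_k=(a_{k1},\ldots,a_{kn})$, $1\le k\le m$, be independent dice from one of these models. Their \emph{margin matrix} is the skew-symmetric integer matrix
\[Y_{kl}=\sum_{i,j=1}^n\sgn(a_{ki}-a_{lj}).\]
We say that $A_k$ \emph{beats} $A_l$ if $Y_{kl}>0$ and \emph{ties} it if $Y_{kl}=0$. The \emph{dice tournament} is the entrywise sign $\sgn Y$.
\end{definition}

Conrey, Gabbard, Grant, Liu, and Morrison \cite{CGGLM} conjectured that in the multiset model ties are rare, that three dice are intransitive with probability $1/4+o(1)$, and that the dice tournament is quasirandom. Polymath \cite{Pol} proved the first two statements for balanced sequences, and Cornacchia and H{\k{a}}z{\l}a \cite{CH} refuted the third in a continuous model. Other models are studied in \cite{HMRZ,ELT,Coe}. Sah and Sawhney \cite{SS} then identified the limit in both of the models above.

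\begin{definition}\label{def:limit}
Let $\pm i\sigma_1,\pm i\sigma_2,\ldots$, where $\sigma_1\ge\sigma_2\ge\cdots>0$, be the nonzero eigenvalues of the integral operator $\mc A$ on $L^2([-1,1])$ with kernel $\frac14\sgn(x-y)-\frac38(x-y)(1+xy)$. Write $a\wedge b=ab^T-ba^T$. For independent standard Gaussian vectors $U_\ell,V_\ell\in\R^m$, put
\[H=\sum_{\ell\ge1}\sigma_\ell\,U_\ell\wedge V_\ell.\]
\end{definition}

The main theorem of Sah and Sawhney \cite[Theorem~1.4]{SS} says that $\sgn Y$ converges in distribution to $\sgn H$ when $m$ is fixed and $n\to\infty$. Their proof shows that $Y/(2vn)$ converges in distribution to $H$. They also prove that $n\PP[Y_{12}=0]$ tends to a positive constant \cite[Theorem~1.8]{SS}, and they state without proof a local limit theorem for the single entry $Y_{12}$. We know of no earlier result that gives a rate in their main theorem or lets $m$ grow at a specified rate.

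Our main result determines the order of the error for all $m$ and $n$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that in either model, for all $m,n\ge2$,
\[c\min\Big(1,\frac{m^2}{n}\Big)\le\dtv(\sgn Y,\sgn H)\le C\min\Big(1,\frac{m^2}{n}\Big).\]
\end{theorem}

For fixed $m$, the error in \cite[Theorem~1.4]{SS} is therefore $O(1/n)$. For instance, three dice are intransitive with probability $1/4+O(1/n)$.

The lower bound in Theorem~\ref{thm:main} comes from ties, which never occur in the limit. The upper bound comes from a joint local limit theorem, in total variation, for all $\binom m2$ margins. In this theorem the limit is rounded, so that it does have ties. The threshold is nevertheless the same.

\begin{theorem}\label{thm:margins}
Let $\rd{\cdot}$ denote entrywise rounding to the nearest integer. There is an absolute constant $C$ such that in either model, for all $m,n\ge2$,
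\[\dtv\big(Y,\rd{2vnH}\big)\le C\,\frac{m^2}{n}.\]
As $n\to\infty$, this distance tends to $0$ if and only if $m=o(\sqrt n)$, and it tends to $1$ if $m/\sqrt n\to\infty$.
\end{theorem}

\begin{remark}
The upper bound also applies to the tournament in which ties are broken at random. We prove no lower bound for that variant.
\end{remark}

The proof needs the spectrum of $\mc A$ and of its discrete analogue explicitly.

\begin{proposition}\label{prop:spectrum}
We have $\sigma_\ell=1/(2z_\ell)$, where $z_\ell\in(\pi\ell,\pi\ell+\pi/2)$ is the $\ell$th positive root of $\tan z=z$.
\end{proposition}

\begin{remark}
The $z_\ell$ are the zeros of the Bessel function $J_{3/2}$. By work of Biane and Yor \cite{BY}, Bessel functions govern L\'evy's area conditioned on Legendre coefficients, and Proposition~\ref{prop:spectrum} should be regarded as an instance of this. L\'evy's area also appears in the work of Even-Zohar, Lakrec, and Tessler \cite{ELT} on a different model of dice.
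\end{remark}

\subsection{Methods and organization}
From \cite{SS} we take the description of a die by conditioned independent counts, the expression of the margins as a bilinear form, and the use of second differences to eliminate the two linear constraints. Matching moments with a Gaussian-divisible law is a standard device in random matrix theory \cite{ERSTVY}. The principle that small entropy forces near-invariance is familiar from random walks on groups \cite{KV}. The total variation threshold of Bubeck and Ganguly \cite{BuG} for Wishart matrices is related in spirit, but there the input is log-concave and the limit has independent entries.

In Section~\ref{sec:count} we diagonalize the bilinear form. In Section~\ref{sec:outline} we reduce the upper bounds to four comparisons. After preliminaries in Section~\ref{sec:prelim}, these are proved in Sections~\ref{sec:lattice}--\ref{sec:third}. The lower bounds are proved in Section~\ref{sec:lower}.

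\subsection*{Notation}
We write $f\lesssim g$ for $f=O(g)$. All constants $c,C>0$ are independent of $m$ and $n$, and $n$ is assumed large. We use $|\cdot|$ for Euclidean norms, $\|\cdot\|_F$ for Hilbert--Schmidt norms, and $\|\cdot\|$ for the operator norm of a matrix or the total variation norm of a signed measure. The space $\Sk$ of real skew-symmetric $m\times m$ matrices has inner product $\sang{\Theta,h}=\sum_{k<l}\Theta_{kl}h_{kl}$, so that $\sang{\Theta,a\wedge b}=a^T\Theta b$. The letters $G,G',G_\ell$ denote standard Gaussian arrays independent of everything else. The letter $F$ denotes an arbitrary measurable function $\Sk\to[-1,1]$.

\section{Count statistics and the spectrum of the kernel}\label{sec:count}
Let $\Delta$ be $\mathrm{Pois}(1)$ in the balanced sequence model, and let $\PP[\Delta=j]=2^{-j-1}$ for $j\ge0$ in the multiset model. Then $\Delta$ has mean $1$ and variance $v$. The third moment $\kappa$ of $(\Delta-1)/\sqrt v$ is $1$ or $3/\sqrt2$, respectively.

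Put $T(x)=(\sum_jx_j,\sum_jjx_j)$ for $x\in\R^n$. By \cite[Lemma~2.2]{SS}, the centered counts $x_j=|\{i:a_i=j\}|-1$ of a random die are distributed as independent copies of $\Delta-1$ conditioned on $T(x)=0$. We call such a vector a \emph{lattice die}.

Let $P_0$ be the orthogonal projection of $\R^n$ onto affine sequences, and put
\[\Pi=I-P_0,\qquad S_{ij}=\frac{\sgn(i-j)}{2n},\qquad M=\Pi S\Pi,\qquad Q(X)=X^TMX.\]
The vector $S\mathbf1$ is affine and orthogonal to $\mathbf 1$. So if the columns of $X\in\R^{n\times m}$ are the centered counts of the dice, then $Y=2nX^TSX=2nQ(X)$.

\begin{lemma}\label{lem:local}
Let $x_1,\ldots,x_n$ be independent copies of $\Delta-1$. Then $\PP[T(x)=0]\asymp n^{-2}$, and uniformly over unit vectors $u=\Pi u$,
\[\E[\sang{u,x}^2\mid T(x)=0]=v+O((\log n)^4/n).\]
\end{lemma}
\begin{proof}
Let $e^{\lambda(y)}$ be the characteristic function of $\Delta-1$, and put $y_j=\xi_1+j\xi_2$. By Fourier inversion, $\PP[T=0]$ and $\E[\sang{u,x}^2\mathbf 1_{T=0}]$ are the averages over $\xi\in[-\pi,\pi]^2$ of
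\[e^{\sum_j\lambda(y_j)}\qquad\text{and}\qquad-e^{\sum_j\lambda(y_j)}\Big(\sum_ju_j^2\lambda''(y_j)+\Big(\sum_ju_j\lambda'(y_j)\Big)^2\Big).\]
We have $-\operatorname{Re}\sum_j\lambda(y_j)\gtrsim\sum_j(1-\cos y_j)\gtrsim n\min(1,\xi_1^2+n^2\xi_2^2)$. Up to an error $n^{-\omega(1)}$, we may therefore restrict to $\max_j|y_j|\le n^{-1/2}\log n$. There the exponential is $e^{-v|y|^2/2}(1+O(n^{-1/2}(\log n)^3))$, which gives the first claim. Since $\sang{u,y}=0$, the bracket is $-v+\lambda'''(0)\sum_ju_j^2y_j+O((\log n)^4/n)$. Its middle term is odd in $\xi$ and is $O(n^{-1/2}\log n)$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
Let $\mc S$ have kernel $\frac14\sgn(x-y)$. From $\mc S1=x/2$ and $\mc Sx=(x^2-1)/4$ one computes that $\mc A$ is the compression of $\mc S$ to $\{1,x\}^\perp$.

Suppose $\mc Ag=g/(2iz)$ with $g\neq0$. Then $g\perp1,x$, and differentiating shows that $g'-izg$ is constant. So $g$ is a multiple of $e^{izx}-z^{-1}\sin z$, and $g\perp x$ means $\tan z=z$. Conversely, $\mc Se^{izx}=(e^{izx}-\cos z)/(2iz)$, so every nonzero root gives an eigenfunction.
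\end{proof}

\begin{lemma}\label{lem:spectrum}
Let $N=\lfloor n/2\rfloor-1$. There are orthonormal vectors $u_\ell,u_\ell'$ $(0\le\ell\le N)$, with $u_0,u_0'$ affine, such that $M=\sum_{\ell=1}^N\ts_\ell\,u_\ell\wedge u'_\ell$ and the following hold.
\begin{itemize}
\item[\textbf{M1}] All entries of $u_\ell$ and $u'_\ell$ are $O(n^{-1/2})$.
\item[\textbf{M2}] We have $\ts_\ell>0$ and $0\le\sigma_\ell-\ts_\ell\lesssim\ell/n^2$.
\item[\textbf{M3}] Let $P_\ell$ project onto the span of $u_\ell,u_\ell'$, and put $w_{abc}=n\sum_{i,j}(P_a)_{ij}(P_b)_{ij}(P_c)_{ij}$. Then $w_{abc}\ge0$ and
\[\sum_{c\ge0}w_{abc}\lesssim1\quad(a,b\ge0),\qquad\sum_{a\ge1}w_{aac}\lesssim1\quad(c\ge1),\qquad\sum_{a\ge1}w_{aaa}\lesssim1.\]
\end{itemize}
\end{lemma}
\begin{proof}
Index the coordinates by $x=j-(n+1)/2$. Put $f_\omega(x)=e^{i\omega x}$ and $D_n(\omega)=\sum_xf_\omega(x)=\sin(n\omega/2)/\sin(\omega/2)$. Summing geometric series gives
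\[Sf_\omega=\frac{\cos(\omega/2)f_\omega-\cos(n\omega/2)\mathbf1}{2in\sin(\omega/2)}.\]
For $1\le\ell\le N$, Rolle's theorem gives $\omega_\ell\in(2\pi\ell/n,2\pi(\ell+1)/n)$ with $D_n'(\omega_\ell)=0$, that is, with $f_{\omega_\ell}\perp x$. Hence $\Pi f_{\omega_\ell}=f_{\omega_\ell}-n^{-1}D_n(\omega_\ell)\mathbf1$ is an eigenvector of $M$ with eigenvalue $-i\ts_\ell$, where $\ts_\ell=\cot(\omega_\ell/2)/(2n)$. As $M$ has even rank at most $n-2$, these and their conjugates are all of its nonzero eigenvalues. Take $u_\ell,u_\ell'$ to be the normalized real and imaginary parts, with suitable signs. The two parts are orthogonal and of equal length, and $|D_n(\omega_\ell)|/n\le1/(2\ell)$. This proves \textbf{M1}.

Put $g(z)=1/z$ and $g_n(z)=\cot(z/n)/n$, so that $0\le g(z)-g_n(z)\le z/n^2$ for $0<z\le\pi n/2$. The numbers $z_\ell$ and $\widetilde z_\ell=n\omega_\ell/2$ satisfy
\[z_\ell+\arctan g(z_\ell)=\pi(\ell+1/2)=\widetilde z_\ell+\arctan g_n(\widetilde z_\ell).\]
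Since $z+\arctan g(z)$ has derivative at least $1/2$ for $z\ge1$, we get $0\le\widetilde z_\ell-z_\ell\lesssim\ell/n^2$. Now \textbf{M2} follows from $2\sigma_\ell=g(z_\ell)$ and $2\ts_\ell=g_n(\widetilde z_\ell)$.

The number $w_{abc}$ is the sum of $n(\sum_jp_jq_jr_j)^2$ over $p\in\{u_a,u_a'\}$, $q\in\{u_b,u_b'\}$, $r\in\{u_c,u_c'\}$. The first bound in \textbf{M3} follows from Bessel's inequality and \textbf{M1}. If $a=b\ge1$, then $(np_jq_j)_j$ is a bounded linear combination of $\mathbf1$ and $f_{\pm2\omega_a}$, up to an entrywise error $O(1/a)$. For $c\ge1$ we have $r\perp\mathbf1$, and so
\[w_{aac}\lesssim a^{-2}+n^{-2}\big(D_n(2\omega_a)^2+D_n(2\omega_a+\omega_c)^2+D_n(2\omega_a-\omega_c)^2\big).\]
We have $|D_n(\omega)|\lesssim\min(n,1/\operatorname{dist}(\omega,2\pi\Z))$. For $k\in\{1,2,3\}$, each arc of length $1/n$ contains $O(1)$ of the points $k\omega_a$. Summing over $a$ gives the other two bounds.
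\end{proof}

We call the pair $U_\ell=X^Tu_\ell$, $V_\ell=X^Tu'_\ell$ the \emph{$\ell$th mode} of $X$, so that
\[Q(X)=\sum_{\ell=1}^N\ts_\ell\,U_\ell\wedge V_\ell.\]
Subscripts, as in $Q_{\le K}$, $Q_{>K}$ and $M_{>K}$, restrict the range of $\ell$.

\section{Outline of the proof of the upper bounds}\label{sec:outline}
Until Section~\ref{sec:lower} we assume that $2\le m\le c_*\sqrt n$ for a small absolute constant $c_*>0$. Otherwise the upper bounds are trivial.

\begin{definition}\label{def:admissible}
A law $\mu$ on $\R$ is \emph{admissible} if it has mean $0$, variance $1$ and finite moments of all orders, and is the law of $\xi+\sqrt\eps G$ for some $\xi$ and some $\eps>0$. A \emph{$\mu$-die} is a vector $x\sim\mu^{\otimes n}$ conditioned on $P_0x=0$. Explicitly, it is $\Pi(\xi+\sqrt\eps G)$, where the product law of $\xi\in\R^n$ is reweighted by
\[w(\xi)/\E w,\qquad w(\xi)=\exp(-|P_0\xi|^2/(2\eps)).\]
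This weight is bounded, since $\E w\ge e^{-1/\eps}$ by Jensen's inequality. We write $Q^\mu=Q(X)$ when the columns of $X$ are independent $\mu$-dice.
\end{definition}

The laws in the following four comparisons do not depend on $m$ or $n$.

\begin{proposition}\label{prop:lattice}
There are an absolute constant $q$ and an admissible law $\mu$ with third moment $\kappa$ such that
\[\dtv(Y,\rd{2vnQ^\mu+\Xi})\lesssim m^2n^{-1.1}.\]
Here $\Xi\in\Sk$ is independent noise whose entries above the diagonal are independent sums of $q$ uniform variables on $[-1/2,1/2]$.
\end{proposition}

\begin{proposition}\label{prop:three}
If admissible laws $\mu_0,\mu_1$ have the same third moment, then $\dtv(Q^{\mu_0},Q^{\mu_1})\lesssim_{\mu_0,\mu_1}m^2/n$.
\end{proposition}

\begin{proposition}\label{prop:third}
Some admissible law $\mu_*$ with third moment $\kappa$ satisfies $\dtv(Q^{\mu_*},Q(G))\lesssim m^2/n$.
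\end{proposition}

\begin{proposition}\label{prop:gauss}
We have $\dtv(Q(G)+\Xi/(2vn),H)\lesssim m^2/n$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:margins} given the propositions]
The triangle inequality gives the bound in Theorem~\ref{thm:margins}. Each $H_{kl}$ with $k\neq l$ has a bounded density, since its first summand has a Laplace distribution. Hence $\sgn\rd{2vnH}=\sgn H$ with probability $1-O(m^2/n)$.
\end{proof}

The main difficulty is Proposition~\ref{prop:third}. Heuristically, $Q(X)$ sees the first $O(m)$ modes of each die. The third cumulants of these modes have total squared norm about $m^3/n$, so comparing the modes directly with Gaussians stops at $m=n^{1/3}$. However, $Q$ does not change when one mode is negated in all dice at once, and averaging over these signs lowers $m^3/n$ to $m^4/n^2$. To use this, we show that a smoothed function of $Q$ has Hermite coefficients which decay in the high modes (Lemma~\ref{lem:decay}). We then bound the symmetrized Hermite coefficients of the dice in the dual norm (Lemma~\ref{lem:moment}).

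\section{Preliminaries}\label{sec:prelim}
We use standard facts about Hermite expansions and hypercontractivity (see \cite{Jan}), Gaussian concentration, and the following four results.

\begin{theorem}[{\cite[Propositions~10.1 and~A.3]{HMT}}]\label{thm:matrix}
Let $G$ be a $p\times m$ standard Gaussian matrix. Then $\E\|BG\|\le\|B\|_F+\sqrt m\|B\|$ for every $B$. If $p\ge m\ge2$ and $t>0$, then
\[\PP[s_{\min}(G)\le t]\le\big(et\sqrt p/(p-m+1)\big)^{p-m+1}.\]
\end{theorem}

\begin{theorem}[Kearns--Saul inequality; see \cite{BK}]\label{thm:KS}
If $\xi$ is a centered Bernoulli variable with parameter $p<1/2$, then for all real $s$,
\[\log\E e^{s\xi}\le\frac{(1-2p)s^2}{4\log((1-p)/p)}.\]
\end{theorem}

The next statement is the dual form of Talagrand's transportation inequality. A \emph{standard complex Gaussian} has density $\pi^{-n}e^{-|\zeta|^2}$ on $\mathbb C^n$.

\begin{theorem}[\cite{BoG}]\label{thm:tau}
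If $\zeta$ is a standard complex Gaussian and $f\colon\mathbb C^n\to[-\infty,\infty)$ is continuous, then
\[\log\E e^{f(\zeta)}\le\E\sup_h\big(f(\zeta+h)-|h|^2\big).\]
\end{theorem}

\begin{theorem}[Paley--Wiener and Phragm\'en--Lindel\"of]\label{thm:PW}
Let $E\colon\R^p\to[-1,1]$ be continuous, with Fourier transform supported in a symmetric compact convex set $\mc B$. Then $E$ extends to an entire function with $|E(x+iy)|\le\exp(\max_{\theta\in\mc B}\sang{\theta,y})$.
\end{theorem}

For fixed vectors $U_\ell$, the matrix $\sum_\ell s_\ell U_\ell\wedge G_\ell$ is a centered Gaussian element of $\Sk$. Its variance in direction $\Theta$ is
\begin{equation}\label{eq:cov}
\tr(\Theta^T\mc C\Theta)\in\big[2\lambda_{\min}(\mc C)|\Theta|^2,\,2\lambda_{\max}(\mc C)|\Theta|^2\big],\qquad\mc C=\sum_\ell s_\ell^2U_\ell U_\ell^T.
\end{equation}
The next lemma shows that the low modes smooth every entry of $Q$ at scale $m^{-1/2}$.

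\begin{lemma}\label{lem:smooth}
Fix $\eps>0$.
\begin{itemize}
\item[(a)] Let $20m\le K\le\sqrt n$ and $U_\ell=\bar U_\ell+\sqrt\eps G_\ell$, with arbitrary fixed $\bar U_\ell\in\R^m$. Then $\mc C=\sum_{\ell\le K}\ts_\ell^2U_\ell U_\ell^T$ satisfies $\PP[\lambda_{\min}(\mc C)\le t/K]\le(C_\eps t)^{K/4}$ for all $t>0$.
\item[(b)] Let $K=20m$ and $\Phi(X,h)=\E F(Q_{\le K}(X+\sqrt\eps G)+h)$. Give $\R^{n\times m}\times\Sk$ the Euclidean norm $(\|X\|_F^2+m|h|^2)^{1/2}$. Then $\|\nabla^a\Phi\|_F\lesssim_\eps1$ everywhere, for $a\le6$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Form the $K\times m$ matrix with rows $U_\ell$. Project its columns onto a $(K-m)$-dimensional subspace orthogonal to the columns of its mean. This does not increase $s_{\min}$, and it produces a centered Gaussian matrix. Now use Theorem~\ref{thm:matrix} and $\ts_K\gtrsim1/K$.

(b) If $g$ takes values in the unit ball of a Hilbert space, then Bessel's inequality for Hermite polynomials gives $\|\nabla^a_z\E g(z+\tau G)\|_F\le\sqrt{a!}\,\tau^{-a}$. Split $\sqrt\eps G$ into two independent halves. Use the first half for the derivatives in $h$. By \eqref{eq:cov} and (a), the $b$th such derivative has norm $\lesssim\E\lambda_{\min}(\mc C)^{-b/2}\lesssim m^{b/2}$ with respect to the usual norm on $\Sk$, uniformly in $X$. Use the second half for the derivatives in $X$.
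\end{proof}

\section{Removing the lattice}\label{sec:lattice}
Let $q$ be a large absolute constant. Both laws $\Delta$ are compound Poisson, with unit jumps at rate at least $1/2$. So $\Delta=\mathrm{Pois}(1/4)+\Delta_1$ with independent summands, where $\Delta_1$ has infinite support in $\Z_{\ge0}$.

The Hankel matrices of $\Delta_1$ are positive definite. The one of order $q+1$ remains so after formally deconvolving a Gaussian of small variance $\eps_0$. By Gaussian quadrature, there is thus a variable $\Delta_2$ with the same first $q$ moments as $\Delta_1$ which is the sum of a finitely supported variable and $\sqrt{\eps_0}G$. Let $\mu$ be the law of $(\mathrm{Pois}(1/4)+\Delta_2-1)/\sqrt v$. A \emph{smooth die} is $\sqrt v$ times a $\mu$-die.

We replace the lattice dice by smooth dice one at a time. Let $x_1,\ldots,x_{m-1}$ be the other dice, where $x_l$ is a lattice die for $l\in J$ and a smooth die otherwise. For $0\le j\le n$ put
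\[c_j=\Big(\sum_{i=1}^n\sgn(j-i)x_{li}\Big)_{l<m},\qquad a_j=(1,j,c_j)\in\mathbb G:=\Z^2\times\Z^J\times\R^{J^c}.\]
If $x$ is the remaining die, then $\sum_{j\ge1}x_ja_j$ lists $T(x)$ followed by the margins of $x$. Denote the coordinate vectors of $\R^2\times\R^{m-1}$ by $e_1,e_2,e_1',\ldots,e_{m-1}'$. Note that $a_0=e_1$.

\subsection{Near-invariance}
Let $W=\sum_{j=1}^nZ_ja_j+W_0$, where the $Z_j\sim\mathrm{Pois}(1/(4q))$ are independent and $W_0$ is uniform on $[-1/2,1/2]^{J^c}$. Let $\mc P_0$ be the law of $W$ plus independent uniform noise on $[-1/2,1/2]^J$. Put $\delta(u)=\|\mc P_0-\mc P_0(\cdot-u)\|$, which is subadditive in $u$.

\begin{lemma}\label{lem:invariance}
With probability $1-n^{-\omega(1)}$ over $x_1,\ldots,x_{m-1}$, we have $\max_l\|x_l\|_\infty\le(\log n)^2$ and the following hold.
\begin{itemize}
\item[\textbf{S1}] $\delta((0,u))\lesssim n^{-0.19}$ for all $u\in\R^{m-1}$ with $\|u\|_\infty\le n^{0.05}$.
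\item[\textbf{S2}] $\delta(e_2),\delta(a_0),\ldots,\delta(a_n)\lesssim n^{-0.06}$.
\item[\textbf{S3}] If $J=[m-1]$, there are positive integers $R_l$ with $\sum_lR_l^{-2}\lesssim mn^{-1.1}$ such that $\dtv(W,W+re_l')\lesssim n^{-0.06}$ for all integers $|r|\le R_l$.
\end{itemize}
\end{lemma}
\begin{proof}
The law of each die is obtained from a vector with independent entries by a reweighting of size $n^{O(1)}$, followed by $\Pi$. The entries have exponential tails, which gives the bound on $\|x_l\|_\infty$. Put
\[t=\lceil n^{0.49}\rceil,\qquad\eta=\frac{m\log n}{n},\qquad\Omega=[-\pi,\pi]^J\times[-n^3,n^3]^{J^c}.\]

\emph{Step 1: second differences.} For $t<j\le n-t$ let $d_j=c_{j+t}-2c_j+c_{j-t}$. We claim that with probability $1-n^{-\omega(1)}$,
\begin{equation}\label{eq:anti}
\frac1n\sum_j|1-e^{i\sang{\theta,d_j}}|^2\gtrsim\min(1,t|\theta|^2)\qquad\text{for all }\theta\in\Omega.
\end{equation}
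The $l$th entry of $d_j$ is a linear form in $x_{l,j-t},\ldots,x_{l,j+t}$. Two of its coefficients are $\pm1$ and $2t-2$ of them are $\pm2$. For independent entries this gives $|\E e^{i\sang{\theta,d_j}}|\le\exp(-c\min(1,t|\theta|^2))$ on $\Omega$. Moreover, the $d_j$ within a residue class modulo $2t+1$ are then independent. So if $t|\theta|^2\ge1$, Hoeffding's inequality shows that the average of the $e^{i\sang{\theta,d_j}}$ has modulus at most $1-c$, except with probability $e^{-cn^{0.51}}$.

Applying $\Pi$ shifts all $d_j$ by the same vector, so it preserves this modulus. The reweighting and a union bound over an $n^{-5}$-net cost a factor $n^{O(m)}=e^{o(n^{0.51})}$. Since $|d_j|\le n$, this proves \eqref{eq:anti} when $t|\theta|^2\ge1$. For smaller $\theta\ne0$, apply it to $r\theta$ with $r=\lceil(t|\theta|^2)^{-1/2}\rceil$, and use $|1-e^{iry}|\le r|1-e^{iy}|$.

\emph{Step 2: entropy.} Fix the dice. Let $g$ be the density of $W$ on $\mathbb G$, and let $\nu$ be the probability measure $|\widehat{\sqrt g}|^2$ on the dual group. For $u\in\mathbb G$ put
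\[h(u)^2=\big\|\sqrt g-\sqrt{g(\cdot-u)}\big\|_2^2=\int|1-e^{i\sang{(\xi,\theta),u}}|^2\,d\nu(\xi,\theta).\]
Both $h(u)^2$ and $\delta(u)$ are at most $\|g-g(\cdot-u)\|_1\le2h(u)$.

The conditional laws of $W$ given $Z_j=0$ and given $Z_j=1$ differ by a shift by $a_j$. Relative entropy dominates squared Hellinger distance, so $h(a_j)^2\lesssim I(Z_j;W)$. The $Z_j$ are independent, so $\sum_jI(Z_j;W)\le I(Z;W)$. As $W_0$ has entropy zero, $I(Z;W)$ is the entropy of $W$. This is $O(m\log n)$, because each coordinate of $W$ has variance $n^{O(1)}$. Therefore
\begin{equation}\label{eq:entropy}
\frac1n\sum_{j=1}^nh(a_j)^2\lesssim\eta.
\end{equation}
For $l\notin J$ we have $h(se_l')^2\le2|s|$. Averaging over $|s|\le2n^{-3}$ gives $\nu(\theta\notin\Omega)\lesssim mn^{-3}$. Since $(0,d_j)=a_{j+t}-2a_j+a_{j-t}$, it follows from \eqref{eq:anti} and \eqref{eq:entropy} that
\begin{equation}\label{eq:nu}
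\int\min(1,t|\theta|^2)\,d\nu\lesssim\eta,\qquad\text{and hence}\qquad h((0,u))^2\lesssim\eta(1+|u|^2/t).
\end{equation}

\emph{Step 3: conclusions.} By \eqref{eq:nu}, $h((0,u))\lesssim n^{-0.19}$ whenever $(0,u)\in\mathbb G$ and $\|u\|_\infty\le2n^{0.05}$. For real $u$, condition on the fractional parts of the shifted uniform noise in the coordinates $J$. This turns the shift into one by an element of $\mathbb G$, and proves \textbf{S1}.

By \eqref{eq:entropy}, some $j$ has $h(a_j-a_{j-1})\lesssim\sqrt\eta$. For every $j$ we have $a_j-a_{j-1}=e_2+(0,c_j-c_{j-1})$, with $\|c_j-c_{j-1}\|_\infty\le2(\log n)^2$. Hence $h(e_2)$ and all $h(a_j-a_{j-1})$ are $O(n^{-0.19})$. Now take an interval $I\subseteq[n]$ of $L=\lceil n^{0.12}\rceil$ integers within distance $L$ of $j$. Adding $1$ to $Z_i$ for a uniformly random $i\in I$ multiplies the law of $Z$ by $4qL^{-1}\sum_{i\in I}Z_i$, and so changes it by $O(L^{-1/2})$. Thus $\delta(a_j)\lesssim L^{-1/2}+Ln^{-0.19}$, which proves \textbf{S2}.

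Finally, by \eqref{eq:nu}, the average over $l$ of $\int\min(1,n^{1.1}\theta_l^2)\,d\nu$ is $O(\eta(1+n^{1.1}/(mt)))=O(n^{-0.38})$. So this integral is at most $n^{-0.12}$ for all but $O(mn^{-0.26})$ indices $l$, and for those we take $R_l=\lfloor n^{0.55}\rfloor$. For the others, \eqref{eq:nu} allows $R_l=\lfloor n^{0.43}\rfloor$. This proves \textbf{S3}.
\end{proof}

\subsection{Replacing the dice}
In convolutions, $1$ denotes the unit mass at the origin.

\begin{lemma}\label{lem:dither}
We have $\dtv(Y,\rd{Y+\Xi})\lesssim m^2n^{-1.1}$. Also, $\PP[Y_{12}=0\mid A_1]\lesssim n^{-0.55}$ with probability $1-n^{-\omega(1)}$.
\end{lemma}
\begin{proof}
Fix lattice dice $x_1,\ldots,x_{m-1}$ satisfying \textbf{S3}. Let $p$ be the law of $\sum_jx_ja_j$ for independent $x_j\sim\Delta-1$. Let $\mc F$ be the law of $(r-r')e_l'$, with $r,r'$ independent and uniform in $[R_l]$. The $q$-fold convolution of the law of $W$ is a factor of $p$, so $\|p*(1-\mc F)^{*q}\|\le n^{-100}$.

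Restrict to $T=0$ and normalize using Lemma~\ref{lem:local}. The law $p_0$ of the last row of $Y$ is then within $n^{-90}$ of $p_0*\mc F*\mc F'$, where $\|\mc F'\|\le2^q$. So the second difference of $p_0$ in direction $e_l'$ has norm $O(R_l^{-2})$. For $m=2$ we also get $\max p_0\lesssim1/R_1$, which is the second claim.

Now average over the dice and over $l$, and use exchangeability. The second difference of the law of $Y$ in any one entry has norm $O(n^{-1.1})$. Finally, $\rd{Y+\Xi}=Y+\rd\Xi$, and the entries of $\rd\Xi$ above the diagonal are independent, symmetric and bounded. Adding each of them costs $O(n^{-1.1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
By Lemma~\ref{lem:dither}, it suffices to show that one replacement changes the law of $2nQ(X)+\Xi$ by $O(n^{-50})$. Fix the other dice as in Lemma~\ref{lem:invariance}, and put $\mc P=\mc P_0^{*q}$. Let $p$ be the convolution of $\mc P$ with the laws of $(\Delta_1-1)a_j$ for $j\in[n]$. Define $p'$ in the same way from $\Delta_2$. We must compare $p$ and $p'$ conditioned on their first two coordinates being zero.

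\emph{Step 1: smoothness along real lines.} Let $\beta=n^{0.01}$ and $\widehat k(y)=\chi(\beta y)$, where $\chi$ is smooth, even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For a vector $u$, let $k_u$ be the image of $k(s)\,ds$ under $s\mapsto su$. Let $k_u^\Z$ put mass $k(s)$ at $su$ for each $s\in\Z$. Both have norm $O(1)$, independently of $q$. Their Fourier transforms are $\widehat k(\sang{\cdot,u})$ and $\widehat k_{\rm per}(\sang{\cdot,u})$, where $\widehat k_{\rm per}$ is the $2\pi$-periodization.

By bounding two derivatives, one sees that
\[\frac{1-\widehat k_{\rm per}(y)}{(1-e^{iy})^q}\qquad\text{and}\qquad\frac{1-\widehat k(y)}{(1-e^{-y^2/2})^q}\]
are Fourier transforms of measures of norm $O_q(\beta^{2q+2})$. Pair each factor in the denominators with one copy of $\mc P_0$. By \textbf{S2} and \textbf{S1},
\begin{align}
\|\mc P*(1-k_u^\Z)\|&\le n^{-0.03q}\qquad\text{for }u\in\{e_2,\,a_j,\,a_j-a_i\},\label{eq:integer}\\
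\|\mc P*(1-k_{(0,u)})\|&\le n^{-0.03q}\qquad\text{for }\|u\|_\infty\le n^{0.05}.\label{eq:real}
\end{align}

Put $\mc K=k_{e_1}*k_{e_2}$ and $E(u)=\|\mc P*\mc K*(1-k_u)\|$, and define $E^\Z(u)$ likewise from $k_u^\Z$. Comparing Fourier supports gives $E(e_i)=E^\Z(e_i)$ and $k_u*k_{u'}*(k_{u+u'}-k_{u+u'}^\Z)=0$. Hence
\begin{equation}\label{eq:chain}
E(u+u')\le C\big(E(u)+E(u')+E^\Z(u+u')\big),
\end{equation}
with $C$ independent of $q$. First apply this to $a_j-a_{j-1}=e_2+(0,c_j-c_{j-1})$. Then bound $E(a_j-a_0)$ by repeatedly bisecting $[0,j]$, and finally add $a_0=e_1$. There are $O(\log n)$ levels, so $E(a_j)\le n^{C'-0.03q}$ with $C'$ independent of $q$.

\emph{Step 2: exchange.} By Taylor's theorem and the matching of moments, the convolutions of $k$ with the laws of $\Delta_1$ and $\Delta_2$ differ by $O_q(\beta^{-q})$ in norm. Exchanging the $n$ factors in turn gives, for large $q$,
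\begin{equation}\label{eq:exchange}
\|(p-p')*\mc K\|\lesssim\sum_j\big(E(a_j)+\beta^{-q}\big)\lesssim n^{-100}.
\end{equation}

\emph{Step 3: conditioning.} Write $p[0]$ for the restriction of $p$ to $\{0\}\times\R^{m-1}$. For a measure with a continuous density in the first two coordinates, let $[0]$ denote this density at the origin. This is again a measure on $\R^{m-1}$. If $\mc G$ is such a measure and the marginal density of $|\mc G|$ in those coordinates is $O(1)$, then every measure $\lambda$ satisfies
\begin{equation}\label{eq:slice}
\|(\lambda*\mc G)[0]\|\lesssim\|\lambda\|.
\end{equation}
Since $\mc K=\mc K*k_{e_1/2}*k_{e_2/2}$, it follows from \eqref{eq:exchange} that $(p*\mc K)[0]$ and $(p'*\mc K)[0]$ are within $O(n^{-100})$. The former equals $(p*k^\Z_{e_1}*k^\Z_{e_2})[0]$, which is within $O(n^{-100})$ of $p[0]$ by \eqref{eq:integer}.

For the latter, write $p'=p''*\mc G$, where $\mc G$ is the law of $\sqrt{\eps_0/2}\sum_jG_ja_j$. Let $i\in\{1,2\}$ and $L=\lceil n^{0.04}\rceil$. Solving two linear equations, we can write
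\[e_i=b-(0,u),\qquad b=\sum_{j=1}^Ls_ja_j,\qquad|s|\lesssim L^{-1/2},\qquad\|u\|_\infty\lesssim L(\log n)^2.\]
The measure $p''$ has a Gaussian factor along $b$, with standard deviation $\gtrsim n^{0.02}$ in units of $b$. So $\|p''*(1-k_{4b})\|=n^{-\omega(1)}$. Also $k_{4b}*k_{(0,4u)}*(1-k_{e_i})=0$. With \eqref{eq:real}, this gives $\|p''*(1-\mc K)\|\lesssim n^{-100}$. By \eqref{eq:slice}, $(p'*\mc K)[0]$ is within $O(n^{-100})$ of $p'[0]$.

Altogether $\|p[0]-p'[0]\|\lesssim n^{-100}$. Since $\|p[0]\|\asymp n^{-2}$, normalizing finishes the proof.
\end{proof}

\section{Comparison by interpolation}\label{sec:interpolation}
In this section $K=20m$, and $\Phi$ is as in Lemma~\ref{lem:smooth}(b).

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We may use the same $\eps$ for both laws. Let $\nu_0,\nu_1$ be the corresponding laws of $\xi$, which agree in three moments. Let $\xi\in\R^{n\times m}$ have independent entries with law $\nu_t=(1-t)\nu_0+t\nu_1$, and columns $\xi_k$. Put
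\[P=\sum_{\ell=1}^KP_\ell,\qquad\mathbf w=\prod_kw(\xi_k),\qquad f=\Phi\big(P\xi,\,Q_{>K}(\xi+\sqrt\eps G')\big).\]
Then $\E F(Q^{\mu_t})=\E[\mathbf wf]/\E\mathbf w$ for $t\in\{0,1\}$. It suffices to prove
\begin{equation}\label{eq:derivative}
\Big|\frac{d}{dt}\E[\mathbf wf]\Big|\lesssim\frac{m^2}{n}\,\E\mathbf w,
\end{equation}
since the case $F=1$ controls the denominator. Let $\E_*$ denote expectation reweighted by $\mathbf w/\E\mathbf w$. Under $\E_*$ the columns are independent, and each has bounded density with respect to its original law. All $L^p$ norms below refer to $\E_*$, with $p$ bounded.

Let $b_j\in\R^m$ be the $j$th row of $M_{>K}(\xi+\sqrt\eps G')$. Since $M_{>K}$ is skew-symmetric, the argument of $\Phi$ is an affine function of $\xi_{jk}$, with direction
\[y_{jk}=(Pe_je_k^T,\ e_k\wedge b_j).\]
This vector does not depend on column $k$. By \textbf{M1}, \textbf{M2} and the Marcinkiewicz--Zygmund inequality, $\|b_{jl}\|_p\lesssim(nm)^{-1/2}$. The matrix $\Gamma_{jj'}=\E_*b_{jl}b_{j'l}$ satisfies $0\preceq\Gamma\preceq CM_{>K}M_{>K}^T$, so $\|\Gamma\|_F^2\lesssim m^{-3}$. In the inner product of Lemma~\ref{lem:smooth}(b),
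\begin{align*}
\|\sang{y_{jk},y_{j'k}}\|_p&=\Big\|P_{jj'}+m\sum_{l\ne k}b_{jl}b_{j'l}\Big\|_p\lesssim|P_{jj'}|+m^2|\Gamma_{jj'}|+\frac{\sqrt m}{n},\\
\|\sang{y_{jk},y_{j'k'}}\|_p&=m\|b_{jk'}b_{j'k}\|_p\lesssim\frac1n\qquad(k\ne k').
\end{align*}
Consequently
\begin{equation}\label{eq:gram}
\max\|\sang{y_{jk},y_{j'k'}}\|_p\lesssim\frac mn,\qquad\sum_{j,k,j',k'}\|\sang{y_{jk},y_{j'k'}}\|_p^2\lesssim m^2.
\end{equation}

Put $c_r=\int x^r\,d(\nu_1-\nu_0)/r!$. For smooth $\varphi$,
\[\int\varphi\,d(\nu_1-\nu_0)=c_4\int\varphi^{(4)}d\nu_t+c_5\int\varphi^{(5)}d\nu_t+O(\|\varphi^{(6)}\|_\infty),\]
because this holds without error for polynomials of degree at most five. Apply it to $\mathbf wf$ as a function of each $\xi_{jk}$. We have $|\partial_j^sw|\lesssim n^{-s/2}$, and $\partial_{jk}^s\mathbf w=\lambda_{jks}\mathbf w$ with $\|\lambda_{jks}\|_p\lesssim n^{-s/2}$. After division by $\E\mathbf w$, the remainders add up to
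\[O\Big(\sum_{j,k}\E_*(|y_{jk}|+n^{-1/2})^6\Big)=O(m^4/n^2).\]
By the Leibniz rule and Lemma~\ref{lem:smooth}(b), each main term is at most a constant times
\[\E_*\Big\|\sum_{j,k}\lambda_{jks}\,y_{jk}^{\otimes a}\Big\|_F,\qquad a+s\in\{4,5\}.\]
If $a\le1$, the triangle inequality bounds this by $O(m^{3/2}/n)$. If $a\ge2$, expand the squared norm. By H\"older's inequality and \eqref{eq:gram}, its expectation is $O(n^{-s}(m/n)^{a-2}m^2)=O(m^4/n^2)$. This proves \eqref{eq:derivative}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Take $\eps=1$ and $\Phi_0=\Phi(0,\cdot)$. In the usual norm on $\Sk$ we have $|\nabla\Phi_0|\lesssim\sqrt m$ and $\|\nabla^2\Phi_0\|_F\lesssim m$. Removing $\Xi/(2vn)$ therefore costs $O(m^{3/2}/n)$.

Next we replace $\ts_\ell$ by $\sigma_\ell$ for $\ell>K$, with the convention $\ts_\ell=0$ for $\ell>N$. By \textbf{M2}, the numbers $s_\ell=\sigma_\ell^2-\ts_\ell^2\ge0$ satisfy $\sum s_\ell\lesssim n^{-1}$ and $\sum s_\ell^2\lesssim n^{-3}$. Given the $U_\ell$, the two sums over $\ell>K$ are centered Gaussians. By \eqref{eq:cov}, their covariance operators differ by $\Theta\mapsto\mc C\Theta+\Theta\mc C$, where $\mc C=\sum_{\ell>K}s_\ell U_\ell U_\ell^T$. This operator has Hilbert--Schmidt norm at most $2\sqrt m\|\mc C\|_F$, and
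\[\E\|\mc C\|_F^2\lesssim mn^{-2}+m^2n^{-3}\lesssim mn^{-2}.\]
Gaussian interpolation now bounds the change in $\E\Phi_0$ by $O(m\cdot\sqrt m\cdot\sqrt m/n)=O(m^2/n)$.

For $\ell\le K$, the replacement rescales $V_\ell$ by $1+O(\ell^2/n^2)$. In total variation this costs $O((m\sum_{\ell\le K}\ell^4)^{1/2}/n^2)=O(m^3/n^2)$.
\end{proof}

\section{Removing the third moment}\label{sec:third}
Let $\mu_*$ be the law of $x=\xi+\sqrt\eps G$, where $\xi$ takes two values and has mean $0$, variance $1-\eps$ and third moment $\kappa$. Write $\kappa=2\sinh u$, and note that $u<1$. For $\eps=0$ the two values are $e^u$ and $-e^{-u}$, and Theorem~\ref{thm:KS} gives
\[\log\E e^{s\xi}\le\frac{\sinh2u}{4u}\,s^2\le0.91s^2.\]
The constant in that theorem is continuous in $\eps$. So we may fix $\eps\in(0,0.1)$ such that $\log\E e^{sx}\le0.95s^2$ for all real $s$. Then $\psi(z)=\E e^{zx-z^2/2}$ satisfies
\begin{equation}\label{eq:subgaussian}
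|\psi(z)|^2\le e^{(1-\eps)|z|^2}\quad(z\in\mathbb C),\qquad\log\psi(z)=\kappa z^3/6+O(z^4)\quad(z\to0).
\end{equation}
A subgaussian condition of this kind also governs the central limit theorem in $\chi^2$-distance \cite{BCG}. Put $\gamma=(1+\eps/8)^{-1/2}$.

We work in the standard Gaussian space with coordinates $(U_\ell,V_\ell)_{1\le\ell\le N}$. Its orthonormal Hermite basis $h_\ba$ is indexed by $\ba=(\alpha_1,\ldots,\alpha_m)$, with one multi-index $\alpha_k\in\Z_{\ge0}^{2N}$ for each die. Let $\bd^U_\ell$ and $\bd^V_\ell$ be the degrees of $h_\ba$ in $U_\ell$ and $V_\ell$, and put $\bd=\bd^U+\bd^V$.

\begin{definition}
An index $\ba$ is \emph{paired} if every $\bd_\ell$ is even. It is \emph{exceptional} if it is paired, exactly one $\alpha_k$ is nonzero, and $|\alpha_k|\le6$. Given $K$, put $\rho_\ell=\min(1,K/\ell)^{0.45}$ and $\rho^\bd=\prod_\ell\rho_\ell^{\bd_\ell}$, and define
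\[\|g\|_K^2=\sum_\ba\widehat g(\ba)^2\big(\rho^{-2\bd^U}+\rho^{-2\bd^V}\big).\]
Note that $\|g\|_K^2\ge\sum_\ba\widehat g(\ba)^2\rho^{-\bd}$.
\end{definition}

\subsection{Decay of Hermite coefficients}
Let $f(X)=\E F(Q(\gamma X+\sqrt{1-\gamma^2}G))$.

\begin{lemma}\label{lem:decay}
Let $K_i=2^iC_0m$, for a suitable large constant $C_0$. Then $f=g_\infty+\sum_{i\ge0:K_i\le\sqrt n}g_i$, where $\|g_\infty\|_\infty\lesssim e^{-c\sqrt n}$, each $g_i$ has only paired Hermite coefficients, and $\|g_i\|_{K_i}\lesssim8^{-i}$.
\end{lemma}
\begin{proof}
Let $K=K_i\le\sqrt n$ and $r_\ell=\max(1,\ell/K)^{0.49}$. We will construct a function $f_K$, invariant under negating any mode, such that
\begin{equation}\label{eq:fK}
\|f-f_K\|_\infty\lesssim e^{-cK},\qquad\sum_\ba\widehat{f_K}(\ba)^2\big(r^{2\bd^U}+r^{2\bd^V}\big)\lesssim1.
\end{equation}
Given this, take $g_0=f_{K_0}$ and $g_i=f_{K_i}-f_{K_{i-1}}$. Since $0.45<0.49$, H\"older's inequality interpolates the two bounds to give $\|g_i\|_{K_i}\lesssim e^{-cK_i}$ for $i\ge1$. The lemma follows.

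\emph{Construction.} Put $K'=20K/C_0$. Write $f=\mc O'\mc O''(F\circ Q)$, where $\mc O''$ is the Ornstein--Uhlenbeck operator with parameter $\gamma$ in $V_1,\ldots,V_{K'}$, and $\mc O'$ is the one in all other coordinates. Then
\[\mc O''(F\circ Q)=\E F\Big(h_0+Q_{>K}+\sqrt{1-\gamma^2}\sum_{\ell\le K'}\ts_\ell U_\ell\wedge G_\ell\Big),\]
where $h_0=Q_{\le K}-(1-\gamma)Q_{\le K'}$. Let $\tau^2=c_0/K'$ for a small constant $c_0$. Call $(U_\ell)_{\ell\le K'}$ \emph{good} if the Gaussian sum above has covariance at least $2\tau^2I$. In that case the right side equals $(F_0*\varphi*\varphi)(Q_{>K})$. Here $\varphi$ is the density of $\tau G$ on $\Sk$, and $F_0\colon\Sk\to[-1,1]$ depends only on the first $K$ modes and not on their signs.

The probability density $|\widehat{\sqrt\varphi}|^2$ is Gaussian, with entries of variance $O(K')$. As $m\le K'$, it gives mass at least $1-e^{-K'}$ to $\{\|\Theta\|\le CK'\}$. Restrict $\widehat{\sqrt\varphi}$ to this set, invert the Fourier transform, and take the squared modulus. This gives $\varphi_0\ge0$ with $\|\varphi_0\|_1\le1$ and $\|\varphi-\varphi_0\|_1\le2e^{-K'/2}$, whose Fourier transform is supported in $\{\|\Theta\|\le2CK'\}$. Put
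\[E=F_0*\varphi_0,\qquad g=\mathbf1_{\rm good}\cdot(E*\varphi)(Q_{>K}),\qquad f_K=\mc O'g.\]
By \eqref{eq:cov} and Lemma~\ref{lem:smooth}(a), we have $\mc O'\mathbf1_{\rm good}\ge1-e^{-K'}$ everywhere. This gives the first bound in \eqref{eq:fK}. The operator $\mc O'$ only shrinks Hermite coefficients, so it suffices to prove the second bound for $g$. We treat $\bd^V$; the argument for $\bd^U$ is the same.

\emph{Deconvolution.} Fix the first $K$ modes to be good, and fix all $U_\ell$. By Theorem~\ref{thm:PW}, $E$ is entire of exponential type. For independent centered Gaussians $N_1,N_2$ with the same law, the mean value property gives
\begin{equation}\label{eq:mean}
\E E(z+N_1+iN_2)=E(z).
\end{equation}
Define
\[\widetilde g=\E E\Big(\tau G+\sum_{\ell>K}\ts_\ell U_\ell\wedge\big(r_\ell V_\ell+i\sqrt{r_\ell^2-1}\,G_\ell\big)\Big),\]
and put $\widetilde g=0$ off the good set. By \eqref{eq:mean}, applying the Ornstein--Uhlenbeck operator with parameter $1/r_\ell$ in each $V_\ell$ turns $\widetilde g$ into $g$. So it remains to show that $\E|\widetilde g|^2\lesssim1$.

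Let $B$ be the matrix with rows $\ts_\ell\sqrt{r_\ell^2-1}\,U_\ell$ for $\ell>K$. Let $\lambda_j,o_j$ be the eigenvalues and unit eigenvectors of $B^TB$. By \eqref{eq:cov}, the imaginary part of the argument of $E$ is distributed as $\sum_j\sqrt{\lambda_j}\,o_j\wedge G_j$. The terms with $\lambda_j\le\tau^2/2$ have total covariance at most $\tau^2I$. By \eqref{eq:mean}, they cancel against part of $\tau G$. For the other terms we use Theorem~\ref{thm:PW} and $|\sang{\Theta,o_j\wedge G_j}|\le\|\Theta\||G_j|$:
\[|\widetilde g|\le\prod_{\lambda_j>\tau^2/2}\E e^{CK'\sqrt{\lambda_j}|G_j|}\le\prod_{\lambda_j>\tau^2/2}e^{CK'\sqrt{m\lambda_j}+CK'^2\lambda_j}\le e^{CK'^2\mc D^2}.\]
Here $\mc D^2=\sum_j(\sqrt{\lambda_j}-\tau/4)_+^2$, and we used $m\le K'\lesssim K'^2\lambda_j$. These constants do not depend on $C_0$.

Now $\mc D$ is the Hilbert--Schmidt distance from $B$ to the set $\{\|\cdot\|\le\tau/4\}$. We have $\max_{\ell>K}\ts_\ell r_\ell\lesssim1/K$ and $\sum_{\ell>K}\ts_\ell^2r_\ell^2\lesssim1/K$. So $\mc D$ is an $O(1/K)$-Lipschitz function of the $U_\ell$. Also, Theorem~\ref{thm:matrix} gives $\E\|B\|\le CK^{-1/2}\le\tau/8$ when $C_0$ is large, so $\PP[\mc D=0]\ge1/2$. Gaussian concentration gives $\PP[\mc D>t]\le e^{-cK^2t^2}$. Since $K/K'=C_0/20$ is large, we conclude that $\E|\widetilde g|^2\lesssim1$.
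\end{proof}

\subsection{Hermite coefficients of one die}
For $x\sim\mu_*^{\otimes n}$, let $\Psi(z)=\prod_j\psi(z_j)=\E e^{z^Tx-z^Tz/2}$. In any real orthonormal coordinates, $\Psi(z)=\sum_\alpha\E[h_\alpha(x)]z^\alpha/\sqrt{\alpha!}$. Let $\Psi_d$ be the homogeneous part of degree $d$, so that $\Psi_1=\Psi_2=0$. For a real matrix $R\succeq0$ and a standard complex Gaussian $\zeta$, put
\[Z_d(R)=\E|\Psi_d(R^{1/2}\zeta)|^2,\qquad\mc E_j=\sum_{i,i'}R_{ii'}^j,\qquad\Lambda=\max_iR_{ii}.\]
In coordinates where $R=\operatorname{diag}(t)$, we have $Z_d(R)=\sum_{|\alpha|=d}\E[h_\alpha(x)]^2t^\alpha$.

\begin{lemma}\label{lem:fock}
We have $Z_3(R)=\kappa^2\mc E_3/6$, and for $d\ge3$,
\begin{equation}\label{eq:small}
Z_d(R)\le(Cd)^d\max\{\mc E_{j_1}\cdots\mc E_{j_p}:\ j_1+\cdots+j_p=d,\ j_i\ge3\}.
\end{equation}
If $R\preceq I$, then also
\begin{equation}\label{eq:large}
\sum_d(1+\eps/4)^dZ_d(R)\le\exp(C\mc E_3+Cn\Lambda^3).
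\end{equation}
\end{lemma}
\begin{proof}
Near the origin, $\Psi=\exp(\sum_{j\ge3}c_j\sum_iz_i^j)$ with $|c_j|\le C^j$. For $z=R^{1/2}\zeta$, the sum $\sum_iz_i^j$ is the pairing of $\zeta^{\otimes j}$ with a tensor of squared norm $\mc E_j$. Every tensor $\mc T$ satisfies $\E|\sang{\mc T,\zeta^{\otimes d}}|^2\le d!\|\mc T\|_F^2$, with equality if it is symmetric. Expanding the exponential gives the first two claims.

For \eqref{eq:large}, let $z_*>0$ be a small constant. If $|z|\le z_*$, put $A(z)=2\log|\psi(z)|$ and $A_1(z)=\psi'(z)/\psi(z)$. Otherwise put $A(z)=C|z|^2$ and $A_1(z)=0$. Then for all $z,y\in\mathbb C$,
\[2\log|\psi(z+y)|\le A(z)+2\operatorname{Re}(A_1(z)y)+(1-\eps/2)|y|^2.\]
Indeed, if $|z|\le z_*$ and $|y|$ is below a small constant $y_*$, this is Taylor's theorem. In all other cases it follows from \eqref{eq:subgaussian}, provided $z_*$ is small in terms of $y_*$.

Put $B=((1+\eps/4)R)^{1/2}$ and $z=B\zeta$. Theorem~\ref{thm:tau} gives
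\[\log\E|\Psi(B\zeta)|^2\le\sum_j\E A(z_j)+\frac4\eps\,\E\big|B(A_1(z_j))_j\big|^2.\]
Each $z_j$ has a rotation-invariant law, so the harmonic part of $A$ contributes nothing and $\E A(z_j)\lesssim\Lambda^3$. Also $A_1(z)=\kappa z^2/2+O(|z|^3)$ for all $z$, and $\E|B(z_j^2)_j|^2=2\sum_{i,j}(B^2)_{ij}^3$. This proves \eqref{eq:large}.
\end{proof}

For $t\in\R_{\ge0}^N$, put $R(t)=P_0+\sum_{\ell\ge1}t_\ell P_\ell$. Let $\phi\in\{\pm1\}^N$ be uniformly random, and write $\phi\rho=(\phi_\ell\rho_\ell)_\ell$. The next lemma replaces an average over signs by one sparse nonnegative choice of $t$, to which Lemma~\ref{lem:fock} applies.

\begin{lemma}\label{lem:sparse}
Let $1\le K,D\le n$, and put $x=K/n$ and $y=D/K$. Let $\mc Q$ be a polynomial in $t_1,\ldots,t_N$ with nonnegative coefficients, each of whose monomials involves at most $D$ variables. Then $\E\mc Q(\phi\rho)\le2\mc Q(t)$ for some $t\ge0$ such that $\max_\ell t_\ell\le\max(1,y^{-1/3})$ and, for $R=R(t)$,
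\[\sum_{a,b,c\ge1}w_{abc}t_at_bt_c\lesssim KD,\qquad\mc E_3\lesssim\frac{KD}{n}+x^{0.9},\]
\[\Lambda\lesssim x^{0.9}y^{1/3}+xy^{2/3},\qquad\tr R^2\lesssim nx^{0.9}+Ky^{1/3}.\]
\end{lemma}
\begin{proof}
Let $\theta=y^{-1/3}$, and choose the $t_\ell$ independently as follows. If $\rho_\ell\ge\theta$, then $t_\ell=\rho_\ell$. Otherwise $t_\ell=\theta$ with probability $\rho_\ell^2/\theta^2$, and $t_\ell=0$ with the remaining probability. Then $\E t^\bd\ge\E(\phi\rho)^\bd$ for every $\bd$.

Weighting this law by a monomial of $\mc Q$ amounts to conditioning on $t_\ell\ne0$ for all $\ell$ in a set $I$ with $|I|\le D$. It suffices to show that under each such conditioning, the event $\mc G$ that the stated bounds hold has probability at least $1/2$. Indeed, then $\E\mc Q(\phi\rho)\le\E\mc Q(t)\le2\E[\mc Q(t)\mathbf1_{\mc G}]$. By Markov's inequality, it is enough to prove the bounds in conditional expectation.

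Under the conditioning,
\[q_\ell:=\E t_\ell\le\rho_\ell^2/\theta+\theta\mathbf1_I(\ell),\qquad q'_\ell:=\E t_\ell^2\le\rho_\ell^2+\theta^2\mathbf1_I(\ell).\]
We have $\sum\rho_\ell^2\lesssim nx^{0.9}$, $\Lambda\lesssim(1+\sum t_\ell)/n$ and $\tr R^2=2+2\sum t_\ell^2$. This gives the bounds on $\Lambda$ and $\tr R^2$. Next, $\sum\rho_\ell^3\lesssim K$, so
\[\sum q_\ell^{3/2}\lesssim K\theta^{-3/2}+D\theta^{3/2}\lesssim\sqrt{KD},\qquad\sum(q_\ell')^3\lesssim K+\theta^6D\lesssim K^2.\]
We split the triple sum according to repeated indices and apply \textbf{M3}.
\begin{itemize}
\item For distinct indices, $3q_aq_bq_c\le(q_aq_b)^{3/2}+(q_bq_c)^{3/2}+(q_cq_a)^{3/2}$. Their contribution is thus $O((\sum q_\ell^{3/2})^2)=O(KD)$.
\item The matrix $(w_{aac})_{a,c\ge1}$ has bounded row and column sums. So H\"older's inequality gives $\sum w_{aac}q'_aq_c\lesssim\|q'\|_3\|q\|_{3/2}\lesssim KD$.
\item Finally, $\sum w_{aaa}t_a^3\lesssim\max(1,\theta^3)\le K$.
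\end{itemize}
This proves the first bound. With $t_0=1$ we have $n\mc E_3=\sum_{a,b,c\ge0}w_{abc}t_at_bt_c$. By \textbf{M3}, the terms with a zero index contribute $O(\tr R^2)$. This gives the bound on $\mc E_3$.
\end{proof}

\subsection{The symmetrized second moment}
Since $1-\gamma^2\le\eps$, the modes of $m$ independent $\mu_*$-dice can be written as $\gamma X^++\sqrt{1-\gamma^2}G$, where $X^+$ has independent columns. Put $a(\ba)=\E h_\ba(X^+)=\prod_ka(\alpha_k)$.

\begin{lemma}\label{lem:moment}
We have $\sum_\ba a(\ba)^2<\infty$, and $|a(\ba)|\lesssim1/n$ for exceptional $\ba$. If $20m\le K\le\sqrt n$, then
\[\sideset{}{'}\sum_\ba a(\ba)^2\rho^\bd\lesssim(mK/n)^2,\]
where $\sum'$ runs over the nonzero paired indices that are not exceptional.
\end{lemma}
\begin{proof}
\emph{Step 1: the conditioning.} Let $b(\alpha,\nu)=\E h_{(\alpha,\nu)}(x)$ for $x\sim\mu_*^{\otimes n}$, where $\nu\in\Z_{\ge0}^2$ refers to the coordinates $u_0,u_0'$. By \eqref{eq:large} with $R=I$, these coefficients decay exponentially in the degree. So we may evaluate the Hermite expansion of the density of $x$ at $P_0x=0$, which gives
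\[a(\alpha)=\gamma^{-|\alpha|}\frac{\eps}{\E w}\sum_\nu b(\alpha,\nu)h_\nu(0).\]
Here $|h_\nu(0)|\le1$, and $h_\nu(0)=0$ unless both entries of $\nu$ are even. Put
\[\mc Z(t)=\sum_{\alpha\ne0}a(\alpha)^2t^{\bd(\alpha)},\qquad\mc Z_d(t)=\sum_{\substack{|\alpha|+|\nu|=d\\\nu\text{ even}}}b(\alpha,\nu)^2t^{\bd(\alpha)}.\]
For $t\ge0$ we have $\mc Z_d(t)\le Z_d(R(t))$. Since $\sum_\nu(1+|\nu|)^{-3}<\infty$, Cauchy--Schwarz shows that, coefficient by coefficient,
\begin{equation}\label{eq:dominate}
\mc Z\le C\sum_{d\ge3}d^3\gamma^{-2d}\mc Z_d.
\end{equation}
Together with \eqref{eq:large}, this gives square summability.

If $\alpha$ is exceptional, take $t$ to be the indicator of its at most three modes. Only even $d$ contribute to the coefficient of $t^{\bd(\alpha)}$. The entries of $R(t)$ are $O(1/n)$, so $\mc E_j\le C^jn^{2-j}$. For even $d\ge4$, \eqref{eq:small} then gives $Z_d\le(Cd)^dn^{-\max(2,d/3)}$. Use this for $d\le C\log n$, and use \eqref{eq:large} for larger $d$. We obtain $a(\alpha)^2\lesssim n^{-2}$.

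\emph{Step 2: moments in the signs.} Let $2\le s\le m+1$ be even, and put $x=K/n$ and $\eta=sx\le2c_*$. Write $\|\mc Z_d\|_s=(\E\mc Z_d(\phi\rho)^s)^{1/s}$. We claim that
\begin{equation}\label{eq:claim}
\|\mc Z_3\|_s\lesssim\eta,\qquad\sum_{d\ge d_0}d^3\gamma^{-2d}\|\mc Z_d\|_s\lesssim\eta^{d_0/4}\quad\text{for }d_0\in\{4,8\}.
\end{equation}
In each range of $d$ we apply Lemma~\ref{lem:sparse} to $\mc Z_d^s$, which gives $\|\mc Z_d\|_s\le2\mc Z_d(t)$.

For $d=3$, take $D=3s$. Only $|\nu|\in\{0,2\}$ occurs, so
\[n\mc Z_3(t)\lesssim\sum_{a,b,c\ge1}w_{abc}t_at_bt_c+\sum_{c\ge1}w_{00c}t_c\lesssim sK.\]

For large $d$, take $D=\min(n,\max(K,sd))$. Then $R(t)\preceq I$, and $n\Lambda^3\lesssim(KD/n)(x^{0.7}+D/n)$. Since $KD/n\le1+\eta d$, the bound \eqref{eq:large} gives $\|\mc Z_d\|_s\lesssim(1+\eps/4)^{-d}e^{C\eta d}$. If $c_*$ is small, then $d^3\gamma^{-2d}\|\mc Z_d\|_s\lesssim e^{-cd}$. So for a suitable constant $C_1$, the degrees $d>C_1\log(1/\eta)$ contribute $O(\eta^2)$.

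For $4\le d\le C_1\log(1/\eta)$, take $D=sd$. As $s\le K$, Lemma~\ref{lem:sparse} gives
\[\mc E_3\lesssim d\eta^{3/4},\qquad\Lambda\lesssim dx^{0.9}(s/K)^{1/3}\le d\eta^{1/4},\qquad\tr R^2\lesssim dnx^{0.9}.\]
Since $x\le1/K$, we get $\Lambda^2\tr R^2\lesssim d^3\eta\,x^{0.7}K^{1/3}\le d^3\eta$. For $j\ge4$ we have $\mc E_j\le\Lambda^{j-2}\tr R^2$. Hence $\mc E_j\le(Cd\eta^{1/4})^j$ for all $j\ge3$, and \eqref{eq:small} gives $\|\mc Z_d\|_s\le(Cd^2\eta^{1/4})^d$. For small $\eta$ these bounds decrease geometrically throughout the range. This proves \eqref{eq:claim}.

\emph{Step 3: summing over the dice.} The paired indices with exactly $s$ nonzero components $\alpha_k$ contribute $\binom ms\E\mc Z(\phi\rho)^s$ to $\sum a(\ba)^2\rho^\bd$. This expectation is monotone in the nonnegative coefficients of $\mc Z$. Apply \eqref{eq:dominate} and \eqref{eq:claim}, with the exponent $s+1$ if $s$ is odd. For $s\ge2$ the contribution is at most
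\[(em/s)^s(CsK/n)^s\le(C'mK/n)^s,\]
and these terms add up to $O((mK/n)^2)$. For $s=1$, the indices that are not exceptional have degree at least $8$. By \eqref{eq:claim} with exponent $2$, they contribute $O(m(K/n)^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:third}]
The law of $X^+$ has an entire moment generating function and square-summable Hermite coefficients. It therefore has an $L^2$ density with respect to Gaussian measure, and
\[\E F(Q^{\mu_*})-\E F(Q(G))=\E f(X^+)-\E f(G)=\sum_{\ba\ne0}\widehat f(\ba)a(\ba).\]
Only paired indices occur. By Cauchy--Schwarz and Lemmas~\ref{lem:decay} and~\ref{lem:moment},
\[\sum_i\Big|\sideset{}{'}\sum_\ba\widehat{g_i}(\ba)a(\ba)\Big|\lesssim\sum_i8^{-i}\frac{mK_i}{n}\lesssim\frac{m^2}{n}.\]
The corresponding sum for $g_\infty$ differs from $\E g_\infty(X^+)$ by $n^{O(1)}$ terms, each of size $O(e^{-c\sqrt n})$. It is therefore negligible.

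It remains to treat the exceptional indices. The function $f$ is invariant under rotating any pair $(U_\ell,V_\ell)$ through an angle common to all dice. The same then holds for its conditional expectation given one die. In two variables, the rotation-invariant Hermite polynomials of even degree $d$ form a line, with leading term $(u^2+u'^2)^{d/2}$. So for exceptional $\ba$ we have $|\widehat f(\ba)|\lesssim|\widehat f(\ba')|$, where $\ba'$ has the same die and the same $\bd$ but has $\bd^U=0$. Each $\ba'$ arises $O(1)$ times. Since $\sum\rho_\ell^4\lesssim K$, Cauchy--Schwarz gives
\[\sum_{\ba'}|\widehat{g_i}(\ba')|\le\|g_i\|_{K_i}\Big(\sum_{\ba'}\rho^{2\bd}\Big)^{1/2}\lesssim8^{-i}(mK_i^3)^{1/2}.\]
The sum over $i$ is $O(m^2)$, and $g_\infty$ is again negligible. As $|a(\ba)|\lesssim1/n$, the exceptional indices contribute $O(m^2/n)$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}
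\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\mc T$ be the number of tied pairs. Since $H$ almost surely has no zero off the diagonal, the distance is at least $\PP[\mc T>0]$. This probability is always positive and is nondecreasing in $m$. So we may assume that $n$ is large and $m\le\sqrt n$.

By \cite[Theorem~1.8]{SS}, $\PP[Y_{12}=0]\asymp1/n$, so $\lambda=\E\mc T\asymp m^2/n$. By Lemma~\ref{lem:dither}, $\PP[Y_{12}=Y_{13}=0]\lesssim n^{-1.55}$. Disjoint pairs are independent, so $\E\mc T^2\le\lambda^2+O(\lambda)$. Hence $\PP[\mc T>0]\ge\lambda^2/\E\mc T^2\gtrsim m^2/n$.
\end{proof}

For Theorem~\ref{thm:margins}, we detect the modes $\ell>N$ that the dice lack. We use the statistic $\det(I+h)$, which is at least $1$ on $\Sk$. Put $\mc D=\det(I+H)$.

Let $e_r$ and $\widetilde e_r$ be the $r$th elementary symmetric functions of $(\sigma_\ell^2)$ and $(\ts_\ell^2)$. Suppose $X$ has $p$ independent columns with second moment matrix $\Sigma$. By the Cauchy--Binet formula, $\E\det(X^TMX)$ is $p!$ times the $p$th elementary symmetric function of the eigenvalues of $\Sigma^{1/2}M\Sigma^{1/2}$. Expanding in principal minors and using Lemma~\ref{lem:local}, we get for $m=O(\sqrt n)$ that
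\begin{equation}\label{eq:det}
\E\mc D=\sum_{r\le m/2}\frac{m!\,e_r}{(m-2r)!},\qquad\E\det\Big(I+\frac{Y}{2vn}\Big)\le(1+o(1))\sum_{r\le m/2}\frac{m!\,\widetilde e_r}{(m-2r)!}.
\end{equation}
We also have $\sum_re_rz^{2r}=\prod_\ell(1+\sigma_\ell^2z^2)\le e^z$ for $z\ge0$. So $e_r\le(C/r)^{2r}$ and $\E\mc D\le e^m$.

\begin{lemma}\label{lem:det}
We have $\E\mc D^2\lesssim(\E\mc D)^2$, uniformly in $m$.
\end{lemma}
\begin{proof}
Fix $\ell$, write $H=H'+\sigma U\wedge V$ for the $\ell$th mode, and condition on $H'$. Put $B=(I+H')^{-1}$ and $g=\tr B$. The symmetric part of $B$ is $B^TB\preceq I$. Hence $g=\|B\|_F^2\le m$ and $\tr B^2\le\min(g,g^2)$. By the AM--GM inequality, $g\ge m\det(I+H')^{-2/m}$.

We have $\mc D=\det(I+H')\,q$, where
\[q=(1+\sigma V^TBU)(1-\sigma U^TBV)+\sigma^2(U^TBU)(V^TBV).\]
Its mean $1+\sigma^2(g^2-\tr B^2)$ is at least $1$, and is $\gtrsim1+\sigma^2g^2$. Its standard deviation is $O(\sigma\sqrt g(1+\sigma g))$. So $\operatorname{Var}q/(\E q)^2\lesssim\min(\sigma^2m,1/g)$.

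Put $z=\E[\mc D\mid H']\ge\det(I+H')$ and $\beta_\ell=\min(m\sigma_\ell^2,1/m)$, and note that $\sum_\ell\beta_\ell\lesssim1$. For any $L>0$, the conditional standard deviation of $\mc D$ is at most
\[C\sqrt{\beta_\ell}\,z^{1+1/m}\le C\sqrt{\beta_\ell}\,\big(e^Lz+e^{-L(m-1)}z^2\big).\]
Let $\mc D_\ell$ be the conditional expectation of $\mc D$ given the first $\ell$ modes. Averaging over the later modes with Minkowski's inequality gives
\[\|\mc D_\ell-\mc D_{\ell-1}\|_2\lesssim\sqrt{\beta_\ell}\,\big(e^L\|\mc D_{\ell-1}\|_2+e^{-L(m-1)}\|\mc D\|_4^2\big).\]
As $\mc D$ has degree at most $2m$, hypercontractivity gives $\|\mc D\|_4\le C^m\E\mc D\le e^{O(m)}$. Take $L$ to be a large constant, and recall that $\mc D_{\ell-1}\ge1$. Then $\E\mc D_\ell^2\le(1+C\beta_\ell)\E\mc D_{\ell-1}^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:margins}]
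Fix $\lambda>0$ and let $m=\lfloor\lambda\sqrt n\rfloor$. We first show that the distance is bounded away from zero.

The sequence $\widetilde e_r$ is log-concave, so $\widetilde e_r/\widetilde e_{r-1}\le\widetilde e_r^{\,1/r}\lesssim r^{-2}$. By \textbf{M2},
\[e_r\ge\widetilde e_r+\widetilde e_{r-1}\sum_{\ell>N}\sigma_\ell^2\ge(1+cr^2/n)\,\widetilde e_r.\]
Since $e_r\ge\prod_{\ell\le r}\sigma_\ell^2\ge(c/r)^{2r}$, we have $\E\mc D\ge e^{cm}$. Since $e_r\le(C/r)^{2r}$, the terms of \eqref{eq:det} with $r\le c'm$ contribute $o(\E\mc D)$ if $c'$ is small. Hence, for some $c_\lambda>0$ and all large $n$,
\begin{equation}\label{eq:gap}
\E\det(I+Y/(2vn))\le(1-c_\lambda)\,\E\mc D.
\end{equation}

The function $\log\det(I+\cdot)$ is $O(\sqrt m)$-Lipschitz on $\Sk$. Replacing $H$ by $\rd{2vnH}/(2vn)$ therefore multiplies $\mc D$ by $1+O(m^{3/2}/n)=1+o(1)$. Suppose the distance tends to zero along a subsequence, and couple so that $Y=\rd{2vnH}$ with probability $1-o(1)$. By Lemma~\ref{lem:det} and Cauchy--Schwarz, the left side of \eqref{eq:gap} is then at least $(1-o(1))\E\mc D$. This is a contradiction.

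The distance is nondecreasing in $m$, so it can tend to zero only if $m=o(\sqrt n)$. If $m/\sqrt n\to\infty$, take a growing number of disjoint groups of $\lfloor\sqrt n\rfloor$ dice. In both models the corresponding principal submatrices are independent and identically distributed, and their two laws are at distance bounded away from zero. So the distance tends to $1$.
\end{proof}

\end{document}
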